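# The curvature G-equation in shear flows: a sharp bifurcation criterion in all dimensions, and the burning velocity beyond the bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitake, Mooney, Tran, Xin and Yu showed that the effective burning velocity of the curvature G-equation in a shear flow on $\mathbb R^{n+1}$ ceases to exist above a flow intensity $A_0$. For $n=2$ and profiles with a single maximum point, they identified $A_0$ with a threshold $A_1$ of the equation without cutoff. They left $n\ge3$ open. We prove, for all $n\geq2$ and all Lipschitz profiles, that $A_0=A_1<\infty$ if and only if the maximum set is $\mathcal H^{n-1}$-null. We also characterize when $A_0<\infty$. For every intensity we prove that a position-dependent burning velocity exists, and we find the rate at which it becomes nonconstant at the bifurcation. Finally, we show that curvature can increase the burning velocity in a three-dimensional shear flow.

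## 1. Introduction

### 1.1 Setting

Let $n\ge2$, $d>0$, $A\ge 0$, and let $f$ be a nonconstant Lipschitz function on $\mathbb T=\mathbb R^n/\mathbb Z^n$. With $X=(x,x_{n+1})$ and $V(X)=(0,\dots,0,Af(x))$, consider
$$G_t+\Big(1-d\,\operatorname{div}\frac{DG}{|DG|}\Big)_+|DG|+V\cdot DG=0,\qquad G(X,0)=P\cdot X .$$

The case $P_{n+1}=0$ is trivial. Otherwise, by homogeneity and after replacing $f$ by $-f$ if necessary, we may take $P=(-q,1)$. Adding a constant to $f$ only shifts all speeds, so we normalize
$$\max f=0,\qquad M=\{x\in\mathbb T: f(x)=0\}.$$
In the original variables, $M$ is the set where $P_{n+1}f$ is maximal.

For a function $u$ on $\mathbb T$, put
$$W_u=\sqrt{1+|q+Du|^2},\qquad T_u=\frac{q+Du}{W_u},$$
$$\mathcal Lu=W_u(1+d\operatorname{div}T_u)=W_u+d\big(\Delta u-D^2u(T_u,T_u)\big).$$
In particular $W_0=\sqrt{1+|q|^2}$. Then $G=P\cdot X-w(x,t)$, where $w$ is the viscosity solution of
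$$w_t=(\mathcal Lw)_++g,\qquad w(\cdot,0)=0,\qquad g=Af. \tag{1.1}$$

Let $S_H$ be the set of $A\ge0$ for which $w(\cdot,t)/t$ converges to a constant. That constant is the *effective burning velocity*. Without the cutoff $(\cdot)_+$ there is always an effective velocity $H(g)$: it is the unique constant for which $\mathcal L\phi+g=H(g)$ has a solution on $\mathbb T$. Set
$$A_0=\sup S_H,\qquad A_1=\sup\{A\geq0:H(Af)\ge0\}.$$

### 1.2 Previous results

The best result I know of is the theorem of Mitake, Mooney, Tran, Xin and Yu [1, Theorem 1.1]; see also the survey [2]. Assuming that $M$ is **a single point**, they prove:

- $S_H=[0,A_0]$ with $0<A_1\le A_0<\infty$;
- $A_0=A_1$ **when $n=2$**.

The equality relies on a two-dimensional Harnack inequality of L. Simon, and the case $n\ge3$ is left open [1, Remark 1.1 III]. They also give an example in which $M$ has interior and $A_0>A_1$ [1, Lemma 3.5]. They do not determine whether $w(x,t)/t$ converges when $A>A_0$.

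For planar cellular flows an effective burning velocity exists [3]. For forced mean curvature flow, where homogenization can also fail, Cesaroni and Novaga [4] construct waves of maximal speed, and Gao and Kim [5] obtain head and tail speeds. Caprio [6] recently proved nonhomogenization for the first-order strain G-equation. These works concern other flows or other equations.

### 1.3 New results

All statements hold for every $n\ge2$. There is no assumption on $M$ unless one is stated.

**Theorem 1 (the local burning velocity always exists).** *For every Lipschitz $g$, the limit*
$$c(x)=\lim_{t\to\infty}\frac{w(x,t)}{t}$$
*exists uniformly on $\mathbb T$. It satisfies $\operatorname{Lip}c\le\operatorname{Lip}g$ and*
$$\max\{H(g),g(x)\}\le c(x)\le\max\{H(g),\max g\}. \tag{1.2}$$

Thus $\max c=\max\{H(g),\max g\}$, and homogenization is decided by the slowest speed $c_*=\min c$. We estimate $c_*$ using the Hausdorff content
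$$\mathcal H^{n-1}_\infty(E)=\inf\Big\{\sum_i r_i^{n-1}:E\subset\bigcup_iB(x_i,r_i)\Big\},$$
which has the same null sets as $\mathcal H^{n-1}$.

**Theorem 2 (two-sided estimate of the slowest speed).** *There is a constant $C$, depending only on $n,d,q$ and an upper bound for $\operatorname{Lip}g$, such that*
$$C^{-1}\,\mathcal H^{n-1}_\infty(\{g>c_*\})\ \le\ c_*-H(g)\ \le\ C\,\mathcal H^{n-1}_\infty(\{g\ge c_*\}).$$

Call an open set $U\subsetneq\mathbb T$ a **$d$-trap** if $\rho=\operatorname{dist}(\cdot,\mathbb T\setminus U)$ satisfies $\Delta\rho\le-1/d$ in $U$ in the viscosity sense. This is a weak form of the condition that $\partial U$ has mean curvature at least $1/d$. For example, a ball of radius less than $\min\{(n-1)d,1/2\}$ is a $d$-trap.

**Theorem 3 (the bifurcation).** *We have $0<A_1\le A_0\leq\infty$ and $S_H=[0,A_0]\cap\mathbb R$. For $A\in S_H$, $c\equiv\max\{H(Af),0\}$. Moreover:*

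*(a) $A_0=A_1<\infty$ if and only if $\mathcal H^{n-1}(M)=0$.*

*(b) $A_0<\infty$ if and only if $M$ is contained in a $d$-trap.*

*(c) Suppose $A_0<\infty$. As a function of the profile with the uniform norm, $A_0$ is continuous at $f$ if and only if $\mathcal H^{n-1}(M)=0$. In that case it is also continuous in $(d,q)$.*

*(d) If $M$ is finite and $|f|\asymp\operatorname{dist}(\cdot,M)^\gamma$ with $\gamma\geq1$, then*
$$\max c-\min c\ \asymp\ (A-A_0)^{\max\{1,\ \gamma/(n-1)\}}\qquad\text{as }A\downarrow A_0 .$$

Here $\asymp$ denotes two-sided bounds with positive constants. The assertions preceding (a) are essentially in [1, Section 3]. Parts (a)–(d) are new, apart from the single-point cases of [1] recalled above and the continuity statements that follow from them.

Part (a) settles the open case $n\ge3$. It also replaces the single-point hypothesis by a necessary and sufficient one, which is new even for $n=2$. By (d), for nondegenerate maxima the gap between the fastest and slowest speeds opens quadratically when $n=2$ and linearly when $n\ge3$.

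Question 1 of [1] asks whether curvature always lowers the burning velocity in three-dimensional shear flows, as it does in two-dimensional ones [7]. The answer is no.

**Theorem 4.** *For $n=2$ there are a real-analytic shear flow and a direction $P$ such that, for all small $d>0$, the effective burning velocity exists and is strictly larger than its value at $d=0$.*

**Methods.** Theorem 1 uses a convolution by balls of variable radius. This device is due to Caffarelli [8] and was used for curvature flows in [5]. We combine it with a pigeonhole argument and with the quadratic curvature gain that also underlies the gradient bound of Lions and Souganidis [9].

Theorem 2 is an integral estimate in the spirit of the removable singularity theorem of De Giorgi and Stampacchia [10]. The link with removable singularities was pointed out in [1]. Our proof needs no uniform gradient bound for the cutoff equation, which is why it works in every dimension.

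## 2. Preliminaries

**Comparison.** The right side of (1.1) is continuous and degenerate elliptic, and $x$ enters only through the additive term $g$. So the standard comparison principle holds [11, Section 8]. It gives
$$tg\le w\le t(W_0+\max g),\qquad \operatorname{Lip}w(\cdot,t)\le t\operatorname{Lip}g. \tag{2.1}$$
It also shows that $w/t$ is nondecreasing and 1-Lipschitz as a function of $g$ in the uniform norm.

**The equation without cutoff.** We use the following facts from [1, Section 3, in particular Lemmas 3.1 and 3.4], which build on [9]. They require no assumption on $M$.

- **(H1)** For each Lipschitz $g$ there is a *corrector* $\phi\in C^{2}(\mathbb T)$ with $\mathcal L\phi+g=H(g)$. Its gradient is bounded in terms of $n,d,q$ and $\operatorname{Lip}g$. By elliptic regularity, so is $D^2\phi$.
- **(H2)** $H$ is continuous in $(d,q,g)$, with the uniform norm on $g$, and $W_0+\min g\le H(g)\le W_0+\max g$.
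- **(H3)** If $f$ is nonconstant and $\max f=0$, then $A\mapsto H(Af)$ is differentiable with strictly negative derivative.

**The boxing inequality** (Gustin [12]). If $\chi\in BV(\mathbb T)$ equals $1$ a.e. on an open set $O$, then
$$\mathcal H^{n-1}_\infty(O)\le C_n\|\chi\|_{BV}. \tag{2.2}$$
We recall the proof. By the coarea formula, some $E=\{\chi>t\}$ with $0<t<1$ satisfies $|E|+\operatorname{Per}E\le\|\chi\|_{BV}$. If $|E|\ge|B_{1/4}|/2$, the claim is trivial. Otherwise each point of $O$ is the center of a ball $B$ of radius $r<1/4$ with $|E\cap B|=|B|/2$. The relative isoperimetric inequality gives $r^{n-1}\le C_n\operatorname{Per}(E;B)$, and Vitali's covering lemma gives (2.2).

**Stationary sub- and supersolutions.** An upper semicontinuous $u:\mathbb T\to[-\infty,\infty)$ is an *$s$-subsolution* in an open set $O$ if
$$(\mathcal L\varphi)_++g\ge s$$
at every point of $O$ where $u$ is finite and $u-\varphi$ has a local maximum, with $\varphi$ smooth. We define $s$-supersolutions, with values in $(-\infty,\infty]$, symmetrically.

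**Lemma 5.**

*(i) If $u$ is an $s$-subsolution in $\mathbb T$, then $\liminf_{t\to\infty}w(x,t)/t\ge s$ wherever $u$ is finite. If $u$ is an $s$-supersolution in $\mathbb T$, then $\limsup_{t\to\infty} w(x,t)/t\le s$ wherever $u$ is finite.*

*(ii) For $s\in\mathbb R$ and $\theta>0$, the function*
$$u_{s,\theta}(x)=\max_{t\ge0}\big(w(x,t)-st-\theta t^2\big)$$
*is Lipschitz and is an $s$-subsolution in $\{u_{s,\theta}>0\}$.*

*Proof.* (i) In the first case, compare $w$ with the subsolution $\max\{u-\max u+st,\ t\min g\}$. In the second, use the supersolution $\min\{u-\min u+st,\ t(W_0+\max g)\}$.

(ii) By (2.1) the maximizing times are bounded, so $u_{s,\theta}$ is Lipschitz. Suppose $u_{s,\theta}-\varphi$ has a local maximum at $x$ and $u_{s,\theta}(x)>0$. A maximizing time $t$ is then positive, and $w-\varphi-st-\theta t^2$ has a local maximum at $(x,t)$. Hence $s\le s+2\theta t\le(\mathcal L\varphi)_++g$ at $x$. ∎

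## 3. Proof of Theorem 1

The key step shows that a sufficiently tall subsolution can be detached from its base with an arbitrarily small loss of speed.

**Lemma 6.** *Let $s\in\mathbb R$ and $\varepsilon>0$. There is $R=R(n,d,q,g,s,\varepsilon)$ with the following property. If $u$ is Lipschitz on $\mathbb T$ and is an $s$-subsolution in $\{u>0\}$, then there is an $(s-\varepsilon)$-subsolution $\tilde u$ in all of $\mathbb T$ that is finite on $\{u\ge R\}$.*

*Proof.* Write $X=(x,z)\in\mathbb R^{n+1}$ and $\ell(X)=z-q\cdot x$, so that $|D\ell|=W_0$. The hypersurface $\{\ell=\varphi(x)\}$ has upward unit normal $\nu=(-T_\varphi,1/W_\varphi)$ and mean curvature $\kappa=-\operatorname{div}T_\varphi$. The inequality $(\mathcal L\varphi)_++g\ge s$ is therefore equivalent to
$$g\ge s\qquad\text{or}\qquad d\kappa\le1-(s-g)\nu_{n+1}. \tag{3.1}$$

Let $\Lambda=\max|s-g|/d$, and fix $r_0>0$ with
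$$4r_0\operatorname{Lip}g\le\varepsilon,\qquad 4r_0\Lambda\le1,\qquad 3r_0W_0<1 .$$
A small $\alpha\in(0,r_0]$ will be chosen at the end. The constants $C$ and $O(\cdot)$ below may depend on $r_0$. They do not depend on $\alpha$, on $u$, or on any test function.

*Step 1: construction.* Divide $\mathbb T$ into $N$ cubes of diameter less than $\alpha$, and set $R=N+1$. The family of cubes meeting $\{u\ge j\}$ decreases with $j$. So for some $j\in\{1,\dots,R\}$ it is the same for $j$ and $j+1$. For this $j$,
$$\text{every point of }\{u\ge j\}\text{ is within distance }\alpha\text{ of }\{u\ge j+1\}. \tag{3.2}$$

Fix a smooth $\vartheta:\mathbb R\to[0,1]$ with $\vartheta(0)=0$, $\vartheta(1)=1$ and bounded derivatives. Define
$$r(X)=r_0+\alpha\vartheta(\ell(X)-j),\qquad \Omega=\{X:j\le\ell(X)\le u(x)\},\qquad \tilde\Omega=\bigcup_{X\in\Omega}\overline B(X,r(X)).$$
Then $r_0\le r\le2r_0$ and $|Dr|+|D^2r|\le C\alpha$. The set $\tilde\Omega$ is closed, and $\ell$ is bounded on it. Put
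$$\tilde u(y)=\max\{\ell(y,z):(y,z)\in\tilde\Omega\},\qquad\max\emptyset=-\infty .$$
This function is periodic, upper semicontinuous, and finite on $\{u\ge R\}$.

Suppose $\tilde u(y)$ is finite and $\tilde u-\varphi$ has a local maximum at $y$. Let $Y$ be the highest point of $\tilde\Omega$ above $y$. Choose $X=(x,z)\in\Omega$ with $Y\in\overline B(X,r(X))$.

*Step 2: $\ell(X)>j$.* Suppose instead that $\ell(X)=j$. Then $|x-y|\le r_0$ and $\ell(Y)\le j+W_0r_0$. By (3.2) there is $X'=(x',z')\in\Omega$ with $\ell(X')=j+1$ and $|x'-x|\le\alpha$. Since $r(X')=r_0+\alpha\ge|x'-y|$, the point $(y,z')$ lies in $\tilde\Omega$. But
$$\ell(y,z')\ge j+1-2W_0r_0>\ell(Y),$$
a contradiction. So near $X$, the set $\Omega$ coincides with the full subgraph $\{\ell\le u\}$.

*Step 3: curvature bounds at $Y$.* Let $\Phi(X')=(\ell(X')-\varphi(x'))/W_\varphi(y)$. Its restriction to $\tilde\Omega$ has a local maximum at $Y$. Set
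$$\nu=D\Phi(Y),\qquad \Pi=I-\nu\otimes\nu,\qquad S=\Pi\, D^2\Phi(Y)\,\Pi,\qquad \kappa=\operatorname{tr}S .$$
Then $\nu$ and $\kappa$ are the normal and mean curvature associated with $\varphi$ at $y$.

Assume for contradiction that (3.1), with $s-\varepsilon$ in place of $s$, fails at $y$. Since $|g(x)-g(y)|\le\varepsilon/2$, we get $g(x)<s$ and
$$\kappa>\lambda+\frac{\varepsilon}{2d}\nu_{n+1},\qquad\text{where }\ \lambda=\frac{1-(s-g(x))\nu_{n+1}}d\ \ge\ \frac1d-\Lambda\nu_{n+1}. \tag{3.3}$$

Because $\overline B(X,r(X))\subset\tilde\Omega$, we have $Y=X+r(X)\nu$ and $S\le\Pi/r_0$. Also $\operatorname{tr}S\ge-\Lambda$ by (3.3). Hence $|S|\le C$.

*Step 4: a test function at $X$.* Put $k=\kappa/n$. For $X'$ near $X$ define
$$e(X')=\frac{\nu+k(X'-X)}{|\nu+k(X'-X)|},\qquad F(X')=X'+r(X')e(X'),\qquad \Gamma=\Phi\circ F .$$
The map $F$ sends points of $\Omega$ into $\tilde\Omega$, and $F(X)=Y$. So $\Gamma|_\Omega$ has a local maximum at $X$.

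At $X$ we have $e=\nu$ and $De=k\Pi$. Differentiating $|e|^2=1$ twice gives $\nu\cdot D^2e=-k^2\Pi$. Thus $D\Gamma=\nu+Dr$. For $\tau\perp D\Gamma$ we find $DF\,\tau=(1+rk)\Pi\tau$ and
$$D^2\Gamma(\tau,\tau)=(1+rk)^2S(\tau,\tau)-rk^2|\Pi\tau|^2+D^2r(\tau,\tau).$$
For small $\alpha$, the level set of $\Gamma$ through $X$ therefore has unit normal $\nu'=\nu+O(\alpha)$ and mean curvature
$$\kappa'=(1+rk)^2nk-nrk^2+O(\alpha)=\kappa+nrk^2(1+rk)+O(\alpha).$$
Since $1+rk\ge1-2r_0\Lambda\ge\frac12$,
$$\kappa'\ge\kappa+\frac{r_0}{2n}\kappa^2-C\alpha. \tag{3.4}$$

Since $D\Gamma(X)\ne0$, Step 2 shows that $u(x)=\ell(X)>0$. As $u$ is Lipschitz, its subgraph contains an open downward cone with vertex $X$, so $\nu'_{n+1}>0$. The level set is thus locally a smooth graph touching $\{\ell=u\}$ from above.

Now (3.1) applies at $x$. Since $g(x)<s$, it gives $\kappa'\le\lambda+C\alpha$. Together with (3.3) and (3.4), this yields
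$$\frac{\varepsilon}{2d}\nu_{n+1}+\frac{r_0}{2n}\kappa^2\le C\alpha .$$
Using (3.3) once more, we get $1/d\le\kappa+\Lambda\nu_{n+1}\le C\sqrt\alpha$. This is false once $\alpha$ is small, and the required smallness does not depend on $u$. ∎

*Proof of Theorem 1.* Fix $x_0$, $\varepsilon>0$ and $s<\limsup_{t\to\infty}w(x_0,t)/t$. Take $R$ from Lemma 6. There is $t>0$ with $w(x_0,t)-st>R$, so $u_{s,\theta}(x_0)>R$ for small $\theta$.

Lemmas 5(ii) and 6 give an $(s-\varepsilon)$-subsolution in $\mathbb T$ that is finite at $x_0$. By Lemma 5(i),
$$\liminf_{t\to\infty} w(x_0,t)/t\ge s-\varepsilon .$$
Hence the limit exists at every point. By (2.1) it is uniform, $\operatorname{Lip}c\le\operatorname{Lip}g$, and $c\ge g$.

The corrector satisfies $(\mathcal L\phi)_++g=\max\{H(g),g\}$. So Lemma 5(i) gives the remaining bounds in (1.2). ∎

## 4. Proof of Theorem 2

Write $H=H(g)$ and $\delta=c_*-H$, and let $\phi$ be the corrector. Constants in this section depend only on $n,d,q$ and a bound for $\operatorname{Lip}g$. By (1.2) and (H2), $0\le\delta\le C$.

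### 4.1 An integral identity

For Lipschitz $u$, define the distribution
$$\mathcal N[u]=1+d\operatorname{div}T_u+\frac{g-H}{W_u}.$$
If $u\in C^2$, then $\mathcal N[u]=(\mathcal Lu+g-H)/W_u$. In particular $\mathcal N[\phi]=0$.

The linearization of $\mathcal N$ at $\phi$ is
$$L\psi=\operatorname{div}(\mathbf aD\psi)+\mathbf b\cdot D\psi,\qquad \mathbf a=\frac{d\,(I-T_\phi\otimes T_\phi)}{W_\phi},\qquad \mathbf b=\frac{(H-g)T_\phi}{W_\phi^2}.$$
By (H1), $L$ is uniformly elliptic with Lipschitz coefficients.

By the strong maximum principle, the kernel of $L$ consists of the constants, and its range contains no nonzero function of one sign. The Fredholm alternative then gives $m\ge0$ with $L^*m=0$ and $\int m=1$. The Harnack and $C^{1,\alpha}$ estimates [13, Chapter 8] give $C^{-1}\le m\le C$ and $|Dm|\le C$. Consequently
$$J=m\mathbf b-\mathbf aDm\qquad\text{satisfies}\qquad |J|\le C,\quad\operatorname{div}J=0 .$$

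Given $u$, set
$$h=u-\phi,\qquad Z=T_u-T_\phi,\qquad Q=\min\{|Dh|,|Dh|^2\},$$
$$B=-d\,Z\cdot Dm+m(g-H)\Big(\frac1{W_u}-\frac1{W_\phi}\Big).$$
Subtracting $\mathcal N[\phi]=0$, we obtain for every Lipschitz $\zeta$
$$\langle\mathcal N[u],m\zeta\rangle=\int\big(-d\,m\,Z\cdot D\zeta+B\zeta\big). \tag{4.1}$$

The following pointwise bounds do not depend on $u$:
$$|Z|\le2,\qquad|B|\le C,\qquad|B-J\cdot Dh|\le CQ,\qquad Z\cdot Dh\ge C^{-1}Q .$$
The first two are clear. For the third, $J\cdot Dh$ is the linear part of $B$ as a function of $Dh$. Use Taylor's formula when $|Dh|\le1$, and the boundedness of $B$ and $J$ when $|Dh|>1$.

The fourth follows for $|Dh|\le1$ from the uniform convexity of $\sqrt{1+|\xi|^2}$ on bounded sets. It extends to $|Dh|>1$ because the derivative of a convex function along a ray is nondecreasing.

We can therefore fix a constant $K\ge1$ such that
$$K d\,m\,Z\cdot Dh\ \ge\ Q+|B-J\cdot Dh|. \tag{4.2}$$

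### 4.2 The lower bound

Since $\mathcal H^{n-1}_\infty(\mathbb T)<\infty$, we may assume that $\delta$ is small.

For $k\in\mathbb N$ let $\pi_k=(k(g-c_*)-1)_+$. Let $u=u_k$ be the corrector for $g+\pi_k$, and put $H_k=H(g+\pi_k)$. Considering the sets $\{\pi_k=0\}$ and $\{\pi_k>0\}$ separately gives
$$(\mathcal Lu)_++g\ge\min\{H_k,\ c_*+1/k\}.$$
By Lemma 5(i), $H_k\le c_*$. Hence $\mathcal N[u]\le(\delta-\pi_k)/W_u$.

Take $\zeta=\zeta_k=e^{-Kh}$, adding a constant to $u$ so that $\int\zeta=1$. We have $\int\zeta J\cdot Dh=0$ because $\operatorname{div}J=0$. So (4.1) and (4.2) give $\langle\mathcal N[u],m\zeta\rangle\ge\int\zeta Q$, and therefore
$$\int\zeta Q+\int\frac{m\zeta\pi_k}{W_u}\le C\delta . \tag{4.3}$$
The constant does not depend on $k$.

Since $|Dh|\le Q+\sqrt Q$, (4.3) and Cauchy–Schwarz give, in turn,
$$\int|D\zeta|\le C\sqrt\delta,\qquad\int\zeta W_u\le C,\qquad\int\zeta\sqrt{\pi_k}\le C. \tag{4.4}$$

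Let $\chi=(1-2\zeta)_+$. By (4.4), Poincaré's inequality and the smallness of $\delta$, the function $\chi$ vanishes on a set of measure at least $1/2$. Hence $\int\chi^2\le C\int|D(\chi^2)|$.

Also $0\le\chi\le1$ and $\min\{|D\chi|,|D\chi|^2\}\le C\zeta Q$. So for each $\theta>0$,
$$|D(\chi^2)|\le\theta\chi^2+C_\theta\,\zeta Q .$$
Integrating with $\theta$ small and using (4.3), we get
$$\|\chi^2\|_{W^{1,1}}\le C\delta .$$

By (4.4), a subsequence of $\zeta_k$ converges in $L^1$ and a.e. On $\{g>c_*\}$ we have $\pi_k\to\infty$, so by Fatou's lemma the limit vanishes a.e. there. The corresponding limit of $\chi^2$ equals $1$ a.e. on $\{g>c_*\}$ and has $BV$ norm at most $C\delta$. Now (2.2) gives $\mathcal H^{n-1}_\infty(\{g>c_*\})\le C\delta$.

### 4.3 The upper bound

Let $\sigma>\mathcal H^{n-1}_\infty(\{g\ge c_*\})$. We show that $\delta\le C\sigma$. We may assume that $\delta>0$ and that $\sigma$ is small.

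Cover the compact set $\{g\ge c_*\}$ by finitely many open balls with $\sum r_i^{n-1}<\sigma$. For each ball take the piecewise linear radial cutoff that is $0$ on the ball and $1$ outside its double. Let $\eta$ be their minimum, with $\eta=1$ if there are no balls. Then
$$0\le\eta\le1,\qquad \operatorname{supp}\eta\subset\{g<c_*\},\qquad\|1-\eta\|_{W^{1,1}}\le C\sigma .$$
Take any $s\in(H,c_*)$ with $g<s$ on $\operatorname{supp}\eta$.

*Step 1: a weak subsolution.* Let $s<s'<c_*$. By Theorem 1, $u_{s',\theta}>0$ everywhere for small $\theta$, so it is an $s'$-subsolution in $\mathbb T$. A sup-convolution of it with small parameter is a Lipschitz, semiconvex $s$-subsolution $u$. By Alexandrov's theorem, $\mathcal Lu+g\ge s$ a.e. in $\{g<s\}$.

For the mollifications $u_i$ of $u$, the functions $\operatorname{div}T_{u_i}$ are bounded below uniformly in $i$. They converge a.e. to the pointwise value of $\operatorname{div}T_u$. Fatou's lemma therefore gives
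$$\mathcal N[u]\ge\frac{s-H}{W_u}\qquad\text{in }\{g<s\},\text{ in the sense of distributions.} \tag{4.5}$$
No constant below depends on the Lipschitz or semiconvexity constant of $u$.

*Step 2: an energy inequality.* For $t\in\mathbb R$ put
$$\beta=e^{K\min\{h-t,\,0\}},\qquad \mu(t)=|\{h>t,\ \eta\ge\tfrac12\}| .$$
Note that $|\{h>t\}|\le\mu(t)+C\sigma$.

Use $\zeta=\eta\beta$ in (4.1). On $\{h=t\}$ we have $Dh=0$, and hence $B=0$, almost everywhere. So
$$\langle\mathcal N[u],m\eta\beta\rangle=-d\int m\beta Z\cdot D\eta+\int_{h>t}\eta B-\int_{h<t}\eta\beta\,(Kd\,m\,Z\cdot Dh-B).$$
The first two terms are at most $C(\sigma+\mu(t))$. By (4.2), the last bracket is at least $Q-J\cdot Dh$. Moreover,
$$\int_{h<t}\eta\beta\, J\cdot Dh=\frac1K\int\eta\, J\cdot D\beta=-\frac1K\int\beta\, J\cdot D\eta\le C\sigma .$$
With (4.5) we obtain
$$(s-H)\int\frac{\eta\beta}{W_u}+\int_{h<t}\eta\beta\, Q\le C(\sigma+\mu(t)). \tag{4.6}$$

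*Step 3: De Giorgi iteration.* Let $a<b\le a+1$. Apply (4.6) with $t=b$. Since $|Dh|\le1+Q$, and $\beta\ge e^{-K}$ on $\{h>a\}$, we get
$$\big\|\eta\min\{(h-a)_+,\,b-a\}\big\|_{W^{1,1}}\le C(\sigma+\mu(a)).$$
By Sobolev's inequality,
$$(b-a)\,\mu(b)^{\frac{n-1}n}\le C(\sigma+\mu(a)). \tag{4.7}$$

We claim that there is a constant $\mu_0\in(0,\frac12)$, independent of $\sigma$, such that
$$\mu(a)\le\mu_0\quad\Longrightarrow\quad\mu(a+1)\le\sigma. \tag{4.8}$$
Suppose $\mu(a+1)>\sigma$. Then all the numbers $y_i=\mu(a+1-2^{-i})$ exceed $\sigma$, and (4.7) gives
$$y_{i+1}\le(C2^iy_i)^{n/(n-1)}.$$
If $y_0$ is below a constant depending only on $C$ and $n$, this recursion forces $y_i\to0$. That contradicts $y_i>\sigma$ and proves (4.8).

*Step 4: conclusion.* The function $\mu$ is nonincreasing and right-continuous. It vanishes for large $t$ and exceeds $\frac12$ for very negative $t$. Let $a=\inf\{t:\mu(t)\le\mu_0\}$. Then $\mu(a)\le\mu_0$ and $|\{h\ge a,\ \eta\ge\frac12\}|\ge\mu_0$. By (4.8), the set
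$$E=\{a\le h\le a+1,\ \eta\ge\tfrac12\}$$
has measure at least $\mu_0-\sigma\ge\mu_0/2$.

Now (4.6) with $t=a+2$ gives
$$(s-H)\int_E\frac1{W_u}+\int_EQ\le C\sigma .$$
Since $W_u\le C+Q$, it follows that $\int_EW_u\le C$. By Cauchy–Schwarz,
$$\int_E \frac1{W_u}\ge\frac{|E|^2}{\int_EW_u}\ge C^{-1}.$$
Hence $s-H\le C\sigma$. Letting $s\uparrow c_*$ completes the proof. ∎

## 5. Proof of Theorem 3

Write $H(A)=H(Af)$, and write $c_*(A)$ for the corresponding slowest speed. By (H2) and (H3), $H$ is continuous and strictly decreasing, and $H(0)=W_0>0$. So $A_1>0$.

By (1.2), $c\equiv H(A)\ge0$ for $A\le A_1$, while $\max c=0$ for $A\ge A_1$. Therefore
$$S_H=\{A\geq0:c_*(A)\ge0\}.$$
By comparison, $c_*$ is continuous and nonincreasing in $A$. The assertions preceding (a) follow. If $A_0<\infty$, we also get $c_*(A_0)=0$.

### Proof of (a)

We first show that
$$|M|=0\quad\Longrightarrow\quad A_1<\infty. \tag{5.1}$$
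Suppose $H(A)\ge0$ for all $A$. Normalize the corrector $\phi$ for $Af$ so that $\zeta_A=e^\phi$ has integral $1$. We have
$$1+d\operatorname{div}T_\phi\ge \frac{A|f|}{W_\phi},\qquad T_\phi\cdot D\phi\ge W_\phi-1-|q|.$$
Multiplying the first inequality by $\zeta_A$ and integrating gives
$$\int\zeta_A\Big(dW_\phi+\frac{A|f|}{W_\phi}\Big)\le1+d(1+|q|).$$
So $\zeta_A$ is bounded in $W^{1,1}$, and $\int\zeta_A\sqrt{A|f|}$ is bounded. Any $L^1$ limit point of $\zeta_A$ as $A\to\infty$ has integral $1$ and vanishes a.e. outside $M$. Thus $|M|>0$, which proves (5.1).

Now suppose $\mathcal H^{n-1}(M)=0$. Then $A_1<\infty$ by (5.1). If some $A>A_1$ belonged to $S_H$, we would have $c_*(A)=0$. Theorem 2 would then give
$$0<-H(A)\le C\,\mathcal H^{n-1}_\infty(M)=0 .$$
Hence $A_0=A_1$.

Conversely, suppose $A_0=A_1<\infty$. For $A_0<A<A_0+1$ we have $c_*(A)<0$, so $M\subset\{Af>c_*(A)\}$. Theorem 2 gives
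$$\mathcal H^{n-1}_\infty(M)\le C\big(c_*(A)-H(A)\big),$$
with $C$ independent of $A$. The right side tends to $0$ as $A\downarrow A_0$. ∎

### Proof of (b)

*Sufficiency.* Let $U\supset M$ be a $d$-trap with distance function $\rho$. Choose $r>0$ such that $\{\rho\le2r\}$ does not meet $M$.

Let $\Theta$ be smooth and nondecreasing on $[0,2r)$, equal to $0$ on $[0,r]$, and equal to $-\log(2r-t)$ plus a constant near $2r$. Then $|\Theta''|\le C(1+\Theta'^2)$. Set $\psi=\Theta(\rho)$ on $\{\rho<2r\}$ and $\psi=+\infty$ elsewhere. This function is lower semicontinuous, and it is locally semiconcave where it is finite.

At a.e. point of $\{r<\rho<2r\}$, with $e=D\rho$, we have
$$|e|=1,\qquad D^2\rho\,e=0,\qquad D^2\rho\le I/r,\qquad\Delta\rho\le-1/d .$$
Write $W=W_\psi$ and $q'=q-(q\cdot e)e$. Then $|W-\Theta'|\le C$ and
$$\mathcal L\psi=W+d\,\Theta''\,\frac{1+|q'|^2}{W^2}+d\,\Theta'\Big(\Delta\rho-\frac{D^2\rho(q',q')}{W^2}\Big).$$

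Every eigenvalue of $D^2\rho$ is at least $\Delta\rho-(n-1)/r$, and $|q'|<W$. So the last bracket is at most
$$\Big(1-\frac{|q'|^2}{W^2}\Big)\Delta\rho+\frac{(n-1)|q'|^2}{rW^2}\le-\frac1d+\frac C{W^2}.$$
Hence $\mathcal L\psi\le W-\Theta'+C\le C_0$, where we take $C_0\ge W_0$, independent of $A$. On $\{\rho\le r\}$ we have $\mathcal L\psi=W_0$ a.e.

By semiconcavity and Jensen's lemma [11, Lemma A.3], $\mathcal L\psi\le C_0$ holds in the viscosity sense in $\{\rho<2r\}$. Lemma 5(i) now gives
$$c_*(A)\le C_0+A\max_{\{\rho\le2r\}}f .$$
The right side is negative for large $A$, so $A_0<\infty$.

*Necessity.* Fix $A>A_0$. Then $c_*<0$ and $c=0$ on $M$. So $U=\{c>c_*\}$ is a proper open set containing $M$. We show that it is a $d$-trap.

Suppose first that $c-\varphi$ has a local minimum at $y$, with $D\varphi(y)\ne0$. We claim that, at $y$,
$$|D\varphi|+d\big(\Delta\varphi-D^2\varphi(e,e)\big)\le0,\qquad e=\frac{D\varphi}{|D\varphi|}. \tag{5.2}$$
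We may assume that the minimum is strict and has value $0$. By Theorem 1, $\epsilon w(x,t/\epsilon)\to tc(x)$ uniformly for $t$ near $1$. So
$$\epsilon w(x,t/\epsilon)-t\varphi(x)+(t-1)^2$$
has local minima at points $(y_\epsilon,t_\epsilon)\to(y,1)$. Equation (1.1) gives $\mathcal L(t_\epsilon\varphi/\epsilon)(y_\epsilon)\le C$. Multiplying by $\epsilon$ and letting $\epsilon\to0$ proves (5.2).

Now let $\rho=\operatorname{dist}(\cdot,\mathbb T\setminus U)$, and suppose $\rho-\varphi$ has a strict local minimum at $x_0\in U$. The functions
$$\rho_k(x)=\min_{y\in\mathbb R^n}\big(|x-y|+k(c(y)-c_*)\big)$$
increase uniformly to $\rho$. So $\rho_k-\varphi$ has local minima at points $x_k\to x_0$. Let $y_k$ be a minimizer in the definition of $\rho_k(x_k)$. Since $c(y_k)\to c_*<c(x_0)$, we have $y_k\ne x_k$ for large $k$.

The function $|x-y_k|-\varphi(x)$ has a local minimum at $x_k$. Hence $e=D\varphi(x_k)$ is a unit vector and $D^2\varphi(x_k)(e,e)\le0$.

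Also $c(y)-k^{-1}\varphi(y+x_k-y_k)$ has a local minimum at $y_k$. So (5.2) gives $1+d\Delta\varphi(x_k)\le0$. Letting $k\to\infty$ yields $\Delta\varphi(x_0)\le-1/d$. ∎

### Proof of (c)

Here we do not normalize $\max f$. We have $A>A_0$ exactly when $c_*<A\max f$. This is an open condition on $f$, so $A_0$ is upper semicontinuous.

By (H2) and (H3), $A_1$ is continuous in $(d,q,f)$. Since $A_0\ge A_1$, the function $A_0$ is continuous at every $f$ where $A_0=A_1$. If $\mathcal H^{n-1}(M)=0$, then (a) gives $A_0=A_1$ for all $(d,q)$, which proves both continuity claims.

If $\mathcal H^{n-1}(M)>0$, then $A_1<A_0$ by (a). Take $x_0\in M$ and $f_\epsilon=f-\epsilon\operatorname{dist}(\cdot,x_0)$. This profile has a single maximum point, so
$$A_0(f_\epsilon)=A_1(f_\epsilon)\to A_1(f)<A_0(f).\qquad∎$$

### Proof of (d)

For $A>A_0=A_1$, let $\omega=\max c-\min c=-c_*(A)$. Then $\omega>0$, and $\omega\to0$ as $A\downarrow A_0$.

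Each of the sets $\{Af>-\omega\}$ and $\{Af\ge-\omega\}$ contains a ball of radius comparable to $\omega^{1/\gamma}$. Each is also covered by $\#M$ balls of comparable radius. Their contents are therefore comparable to $\omega^{(n-1)/\gamma}$. By (H3) and Theorem 2,
$$A-A_0\ \asymp\ -H(A)=\omega+\big(c_*(A)-H(A)\big)\ \asymp\ \omega+\omega^{(n-1)/\gamma}.$$
Solving for $\omega$ gives the claim. ∎

**Examples.** Three different behaviors occur already for smooth profiles with $n=2$.

1. If $M$ is finite, or is a Cantor set of zero length, then $A_1=A_0<\infty$.
2. If $M$ is a segment of positive length less than $\min\{2d,1\}$, it lies in a disc that is a $d$-trap. So $A_1<A_0<\infty$.
3. If $M=\{x_1=0\}$, then $A_1<\infty=A_0$. The finiteness is (5.1). To see that $A_0=\infty$, let $U\supset M$ be any proper open set. Then $\rho\ge\min_M\rho-|x_1|$, with equality along a shortest segment from $M$ to $\mathbb T\setminus U$. So an affine function touches $\rho$ from below inside $U$, and $U$ is not a $d$-trap.

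## 6. Proof of Theorem 4

We work with period $2\pi$, since rescaling space, time and $d$ by the same factor changes no speed. We do not normalize $\max g$. Write $\langle\cdot\rangle$ for the mean over the torus.

Let $q\in\mathbb R^2$ have rationally independent coordinates, and set
$$\varphi=\cos x_1+\cos x_2+\cos(x_1+x_2),\qquad b=q+\epsilon D\varphi,\qquad W=\sqrt{1+|b|^2},\qquad g=-W .$$
For $d=0$, the function $\epsilon\varphi$ is a stationary solution of the equation in (1.1). So the burning velocity at $d=0$ is $0$.

It suffices to find $q$, $\epsilon$ and a smooth periodic $\psi$ such that
$$b\cdot D\psi+W\operatorname{div}b>0\quad\text{everywhere.} \tag{6.1}$$
Indeed, $u=\epsilon\varphi+d(\psi+W)$ then satisfies
$$\mathcal Lu+g=\frac dW\big(b\cdot D\psi+W\operatorname{div}b\big)+O(d^2)>0$$
for small $d$. Evaluating at a maximum point of $u$ minus the corrector gives $H(g)>0>\max g$. By (1.2), $c\equiv H(g)>0$.

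The operator $\partial=q\cdot D$ is invertible on trigonometric polynomials of mean zero. Solving order by order in $\epsilon$, we find trigonometric polynomials
$$\psi=\sum_{j=1}^3\epsilon^j\psi_j,\qquad m=1+\sum_{j=1}^3\epsilon^jm_j,\qquad\langle m\rangle=1,$$
and a constant $\Gamma_\epsilon$ such that
$$b\cdot D\psi+W\operatorname{div}b=\Gamma_\epsilon+O(\epsilon^4),\qquad\operatorname{div}(mb)=O(\epsilon^4).$$
At first order, $\partial m_1=-\Delta\varphi$. With $s_1=\sin x_1$, $s_2=\sin x_2$ and $s_3=\sin(x_1+x_2)$, this means
$$m_1=\frac{s_1}{q_1}+\frac{s_2}{q_2}+\frac{2s_3}{q_1+q_2}.$$

Multiply the first equation by $m$ and average. We use
$$\langle m\operatorname{div}b\rangle=\langle\log m\,\operatorname{div}(mb)\rangle=O(\epsilon^4),\qquad\langle\partial\varphi\,\Delta\varphi\rangle=0 .$$
Expanding $W$ in $\epsilon$, we obtain
$$\Gamma_\epsilon=\epsilon\langle m(W-W_0)\Delta\varphi\rangle+O(\epsilon^4)=\frac{\epsilon^3}{W_0}I(q)+O(\epsilon^4),$$
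where
$$I(q)=\Big\langle\Big(m_1\,\partial\varphi+\frac{|D\varphi|^2}2-\frac{(\partial\varphi)^2}{2W_0^2}\Big)\Delta\varphi\Big\rangle .$$

By the formula for $m_1$, the function $I$ extends continuously to a neighborhood of $q=(1,1)$. At that point,
$$W_0^2=3,\qquad m_1=s_1+s_2+s_3,\qquad\partial\varphi=-(s_1+s_2+2s_3),\qquad D\varphi=-(s_1+s_3,\ s_2+s_3).$$
The relevant averages are
$$\langle s_j^2\Delta\varphi\rangle=0,\qquad\langle s_1s_2\Delta\varphi\rangle=\tfrac12,\qquad\langle s_1s_3\Delta\varphi\rangle=\langle s_2s_3\Delta\varphi\rangle=-\tfrac14 .$$
Hence $I(1,1)=\frac12-\frac12+\frac16=\frac16$.

Choose $q$ close to $(1,1)$ with rationally independent coordinates, and then choose $\epsilon>0$ small. This gives (6.1). ∎
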